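\documentclass[fleqn]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Example}{Example}
\newtheorem*{Abstract}{Abstract}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title{Sharp dimension thresholds in the Bayesian linear model with nonparametric time series errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{Abstract}
We study the linear model with stationary errors of unknown spectral density. The design is arbitrary, and the number $r$ of regressors may be comparable to the sample size $n$. A flat prior on the coefficients and a nonparametric prior on the spectral density are updated with the Gaussian or the Whittle likelihood. We find a necessary and sufficient condition on the design for a Bernstein-von-Mises theorem to hold under every prior that supports the truth, with the same limit as for a known spectral density. A second, weaker condition is necessary and sufficient for any procedure at all to reach this limit uniformly, and whenever it holds some posterior does so. Sharp thresholds follow. All designs are admissible exactly as long as $r/n$ stays below an explicit functional of the spectral class. This means $r=o(n)$ for Lipschitz spectra, and $r/n$ below $1/2$ for analytic spectra, which include ARMA models. For Gaussian random designs, oracle inference on all contrasts is possible exactly when $(n-r)/\sqrt n\to\infty$.
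\end{Abstract}

\noindent\textbf{MSC subject classification:} 62M10; 62F15; 62G20; 62J05.

\section{Introduction}

Bayesian nonparametric methods for stationary time series usually place a prior on the spectral density and update it with Whittle's likelihood, see \cite{CGR,KEMM,TKLM}. When the time series is the error term of a regression, its spectrum is modelled in order to get the uncertainty about the coefficients right. Kirch, Meier, Meyer and Tang \cite{KMMT} proved a Bernstein-von-Mises (BvM) theorem in this setting, for Gaussian errors and a fixed number of well-conditioned regressors. They showed by example that the design affects the validity of the posterior, and asked under which assumptions it reports the correct uncertainty.

The design matters most when it is large, as with flexible trends, many controls, or dummies for missing observations. The regression then removes a substantial part of the information on the spectrum, and spectral estimates computed from the residuals become inconsistent (Example~\ref{ex:dummy}). The classical theory of feasible generalized least squares \cite{Hannan63,Amemiya} keeps $r$ fixed, and extensions such as \cite{CIY,GuptaSeo} let it grow more slowly than $n$. The BvM theorems for growing dimension in \cite{Ghosal,Bontemps} assume independent errors. So does the work on heteroskedasticity with proportionally many regressors \cite{CJN,KSS}. The closest results concern restricted maximum likelihood \cite{CL,Jiang}. In particular, Jiang \cite{Jiang} allows a growing design under an asymptotic identifiability condition, but with finitely many variance components. We are not aware of a result, Bayesian or frequentist, giving valid and efficient inference with proportionally many regressors under nonparametric autocorrelation.

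In this paper we determine, for an arbitrary design and an arbitrary family of contrasts, when one can do as well as an oracle who knows the spectral density. The answer compares two seminorms. One measures how visible a change of the spectrum is in the residuals, and the other how much it alters the oracle's answer. Theorem~\ref{th:every} characterizes the designs for which every prior yields a BvM theorem. Theorem~\ref{th:some} characterizes those for which any procedure can succeed, and shows that a Bayesian one then does. Theorem~\ref{th:dim} turns these conditions into sharp limits on the number of regressors.

Section~\ref{sec:model} introduces the model and states the results. Section~\ref{sec:proofs} first proves a general BvM theorem and then derives the results from it and from a two-point lower bound. Section~\ref{sec:disc} discusses limitations, and Appendix~\ref{sec:tech} contains technical lemmas.

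\section{Semiparametric model and Bernstein-von-Mises theorems}\label{sec:model}

\emph{Notation:} Let $m$ be the uniform probability measure on the circle $(-\pi,\pi]$. Spectral densities and their differences are real, even functions $\delta$ on the circle, with Fourier coefficients $\delta_j=\int\delta(\lambda)\cos(j\lambda)\,dm$. Besides $\|\delta\|_2$ and $\|\delta\|_\infty$ we use the Sobolev norm $\|\delta\|_{(s)}^2=\sum_{j\ge0}(1+j)^{2s}\delta_j^2$. We write $T(\delta)=(\delta_{t-u})_{t,u\le n}$ for the Toeplitz matrix, and $W(\delta)$ for the circulant matrix with eigenvalues $\delta(2\pi j/n)$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. For $x\in\mathbb R^n$ put $\hat x(\lambda)=\sum_tx_te^{it\lambda}$. Constants in $\lesssim$ and $\asymp$ depend only on the class $\cF$ below.

\subsection{Linear model with many regressors}

We observe
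\[
Z=X\theta+e\in\mathbb R^n,
\]
where $X$ is a fixed $n\times r$ matrix of rank $r=r_n<n$. Nothing else is assumed about $X$. Let $d=n-r$, let the $d$ columns of $Q$ be an orthonormal basis of $\ker X^T$, and put $R=QQ^T$. The residuals $Y=Q^TZ=Q^Te$ do not depend on $\theta$. We normalize the spectral density $f_0$ of the errors so that $\mathrm{Cov}(e)=T(f_0)$. This is $2\pi$ times the convention of \cite{KMMT}.

\begin{Assumption}\label{ass:class}
For some $s>1/2$ and $A>1$, the class $\cF$ is a convex, $\|\cdot\|_{(s)}$-compact set of functions with values in $[1/A,A]$. It contains two different constants.
\end{Assumption}

This assumption is in force throughout. We write $\cK=\cF-\cF$. By compactness, the three norms above induce the same topology on $\cF$ and on $\cK$.

\begin{Example}[Lipschitz spectra]\label{ex:lip}
For $0<\tau_0<\tau_1$ take all $f\ge\tau_0$ with $\|f\|_\infty+\mathrm{Lip}(f)\le\tau_1$, and any $s\in(1/2,1)$. This class carries the truncated Bernstein-Gamma prior of \cite{KMMT}.
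\end{Example}

\begin{Example}[Analytic spectra]\label{ex:an}
For $\rho>0$ take all $f\ge\tau_0$ with $\sum_{j\in\mathbb Z}|f_j|e^{\rho|j|}\le\tau_1$. Every compact family of causal and invertible ARMA$(p,q)$ models lies in such a class.
\end{Example}

For the errors we use the projective condition of Hannan \cite{Hannan73}.

\begin{Assumption}\label{ass:err}
The errors have the form $e_t=F(\epsilon_t,\epsilon_{t-1},\dots)$ with i.i.d.\ $\epsilon_t$. They have mean zero and spectral density $f_0\in\cF$. With $\mathcal P_t\,\cdot=\E(\cdot\mid\epsilon_u,u\le t)-\E(\cdot\mid\epsilon_u,u<t)$, we have $\sum_{k\ge0}\|\mathcal P_0e_k\|_{L^2}<\infty$.
\end{Assumption}

Only second moments are required. Every Gaussian series with spectral density in $\cF$ qualifies, because its Wold coefficients are summable by the Wiener--L\'evy theorem.

\subsection{Likelihoods and prior specification}

The working likelihood is that of $N(X\theta,\Sigma(f))$. The choice $\Sigma=T$ gives the exact Gaussian likelihood, and $\Sigma=W$ gives Whittle's. We use the flat prior for $\theta$ and an independent prior $\Pi$ on $\cF$. Put
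\[
K_f=Q^T\Sigma(f)Q,\qquad P_f=QK_f^{-1}Q^T .
\]
Integrating out $\theta$ leaves the restricted likelihood (Harville \cite{Harville}):
\begin{equation}\label{eq:post}
\Pi(df\mid Y)\propto(\det K_f)^{-1/2}\exp\bigl(-\tfrac12Y^TK_f^{-1}Y\bigr)\,\Pi(df).
\end{equation}
For a contrast $c\in\mathbb R^r\setminus\{0\}$, the generalized least squares weights and their variance are
\[
a_{f,c}=\Sigma(f)^{-1}X\bigl(X^T\Sigma(f)^{-1}X\bigr)^{-1}c,\qquad v_{f,c}=a_{f,c}^T\Sigma(f)a_{f,c}.
\]
Given $f$, the posterior of $c^T\theta$ is the \emph{oracle law} $G_{f,c}=N(a_{f,c}^TZ,v_{f,c})$. The marginal posterior of $c^T\theta$ is therefore $\int G_{f,c}\,\Pi(df\mid Y)$.

\subsection{Bernstein-von-Mises results}

Let $\cC_n$ be any nonempty set of contrasts of interest. It may consist of a single contrast, or of all of them. A \emph{procedure} $H$ assigns to the data a probability distribution $H_c(Z)$ on $\mathbb R$ for each $c\in\cC_n$. Examples are the posterior under any prior on $(\theta,f)$, and the normal law given by any estimator and standard error. Its distance from the oracle is
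\[
\Delta_n(H;f)=\sup_{c\in\cC_n}\sup_{\theta\in\mathbb R^r}\E\,\TV\bigl(H_c(Z),G_{f,c}\bigr),
\]
where the errors have spectral density $f$. For the posterior described above we write $\Delta_n(\Pi;f)$. The statement $\Delta_n(\Pi;f_0)\to0$ is the BvM theorem.

The two seminorms are
\begin{align*}
D_n(\delta)&=\|R\,\Sigma(\delta)R\|_F,\\
N_n(\delta)&=\sup_{f\in\cF,\,c\in\cC_n}\nu(\delta;f,c),\qquad
\nu(\delta;f,c)=\frac{|a_{f,c}^T\Sigma(\delta)a_{f,c}|}{\|a_{f,c}\|^2}+\frac{\|R\,\Sigma(\delta)a_{f,c}\|}{\|a_{f,c}\|}.
\end{align*}
Here $D_n(\delta)^2$ is, up to constants, the information in the residuals about the direction $\delta$. The two terms of $\nu$ measure the effect of $\delta$ on the variance and on the centre of the oracle law. Note that
\begin{equation}\label{eq:triv}
D_n(\delta)\le\sqrt d\,\|\delta\|_\infty,\qquad N_n(\delta)\le2\|\delta\|_\infty .
\end{equation}
We consider two conditions on the design and the contrasts.
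\begin{itemize}
\item[(A)] Every sequence $\delta^n\in\cK$ with $D_n(\delta^n)=O(1)$ satisfies $N_n(\delta^n)\to0$.
\item[(B)] Every sequence $\delta^n\in\cK$ with $D_n(\delta^n)=o(\sqrt d)$ satisfies $N_n(\delta^n)\to0$.
\end{itemize}
Since $0\in\cK$, both conditions pass to subsequences.

\begin{Theorem}[Every prior]\label{th:every}
Let $d\to\infty$, and let either likelihood be used.
\begin{itemize}
\item[(a)] If (B) holds, then $\Delta_n(\Pi;f_0)\to0$ for all errors satisfying Assumption~\ref{ass:err} and every prior $\Pi$ on $\cF$ whose support contains $f_0$. The same holds for the joint posterior of a fixed number of linearly independent contrasts whose nonzero linear combinations all lie in $\cC_n$.
\item[(b)] If (B) fails, there are $f_0\in\cF$ and a prior $\Pi$ on $\cF$ whose support contains $f_0$, such that $\Delta_n(\Pi;f_0)\not\to0$ for Gaussian errors.
\end{itemize}
\end{Theorem}

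\begin{Theorem}[Any procedure]\label{th:some}
Let the errors be Gaussian and $\Sigma=T$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition (A) holds.
\item[(ii)] There is a procedure $H$ with $\sup_{f\in\cF}\Delta_n(H;f)\to0$.
\item[(iii)] There are priors $\Pi_n$ on $\cF$ with $\sup_{f\in\cF}\Delta_n(\Pi_n;f)\to0$.
\end{itemize}
\end{Theorem}

The priors in (iii) may depend on $X$ and $\cC_n$, but not on the data.

\subsubsection{Dimension thresholds}

For a direction $\delta$ define
\[
\kappa^*(\delta)=\max\bigl\{m(\delta>0),\,m(\delta<0)\bigr\}.
\]
For an orthonormal basis $x_1,\dots,x_r$ of the column space of $X$, define the \emph{spectral leverage}
\[
h_n(\lambda)=\frac1n\sum_{i=1}^r|\hat x_i(\lambda)|^2 .
\]
Its average over $\lambda$ is $r/n$. We say that \emph{oracle inference fails at $f,g$} if, for Gaussian errors and $\Sigma=T$, no procedure satisfies $\Delta_n(H;f)+\Delta_n(H;g)\to0$.

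\begin{Theorem}\label{th:dim}
Let $\cC_n$ consist of all contrasts. Assertions about (B) refer to both likelihoods.
\begin{itemize}
\item[(a)] Let $0\le\kappa<1$. If $\kappa<\kappa^*(g-f)$ for all $f\ne g$ in $\cF$, then (B) holds for every design with $\limsup r/n\le\kappa$. If $\kappa\ge\kappa^*(g-f)$ for some $f\neq g$ in $\cF$, there is a design with $r/n\to\kappa$ for which oracle inference fails at $f,g$.
\item[(b)] If $\limsup_n\sup_\lambda h_n(\lambda)<1/2$, then (B) holds. There is a design with $\sup_\lambda h_n(\lambda)\to1/2$ for which oracle inference fails at $f,g$ whenever $g-f$ is a nonzero multiple of $\cos\lambda$.
\item[(c)] Let the rows of $X$ be i.i.d.\ centred Gaussian with nonsingular covariance, independent of the errors. On sets of designs with probability tending to one, (B) holds if $\liminf d/n>0$, and (A) holds if $d/\sqrt n\to\infty$. If $d=O(\sqrt n)$, then oracle inference fails at any $f\ne g$ with $\int f\,dm=\int g\,dm$, with convergence understood in probability over $X$.
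\end{itemize}
\end{Theorem}

By (a), the BvM theorem holds for \emph{every} design with $r=o(n)$. In Example~\ref{ex:lip} nothing more is true, since $g-f$ can be supported on arbitrarily short arcs. In Example~\ref{ex:an} a nonzero difference has finitely many zeros, so that $\kappa^*\ge1/2$, with equality for multiples of $\cos\lambda$. The threshold for analytic spectra is thus exactly $r/n=1/2$. Part (b) is a frequency domain counterpart of the leverage bound $1/2$ used for heteroskedasticity in \cite{CJN}.

For fixed $r$, Theorem~\ref{th:every}(a) applies to the whole vector $\theta$. If also $\lambda_{\min}(X^TX)\to\infty$, the posterior concentrates at the true $\theta$. Reweighting it by a bounded prior density that is continuous and positive there changes it by $o_P(1)$ in total variation. This gives the conclusion of \cite[Theorem~1]{KMMT} for every $f_0$ in the support of their prior.

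\begin{Example}[Missing observations and outliers]\label{ex:dummy}
Let $X$ consist of dummies for a set of time points. Then $h_n\equiv r/n$, so (B) holds for any pattern with $\limsup r/n<1/2$. Further $o(n)$ arbitrary columns may be added, since this changes $D_n$ by $o(\sqrt n)$. In contrast, suppose the time points are chosen independently with probability $\kappa$. The residual autocovariances at nonzero lags, normalized by $d$, then converge to $1-\kappa$ times their true values. The usual residual-based spectral estimates therefore target $(1-\kappa)f_0+\kappa\int f_0\,dm$.
\end{Example}

\begin{Example}[Flexible trend]
Let $X$ contain all real Fourier vectors with frequency at most $\kappa\pi$, where $\kappa<1$, and $o(n)$ further columns. Let $\cC_n$ consist of the contrasts of the further coefficients, and let $\Sigma=W$. Then $D_n(\delta)^2/n\to\int_{|\lambda|>\kappa\pi}\delta^2dm$, so Lipschitz spectra are not identified at low frequencies. However, $a_{f,c}$ is orthogonal to those Fourier vectors, which gives $N_n(\delta)\le2\sup_{|\lambda|>\kappa\pi}|\delta(\lambda)|$. Hence (B) holds, by compactness of $\cK$.
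\end{Example}

\subsubsection{Frequentist coverage}

Let $z$ be the $(1-\alpha/2)$-quantile of $N(0,1)$.

\begin{Corollary}\label{cor:cov}
In the situation of Theorem~\ref{th:every}(a), let $c=c_n\in\cC_n$ and $a=a_{f_0,c}$. Assume that
\begin{itemize}
\item[(i)] the errors are Gaussian and $\Sigma=T$, or
\item[(ii)] $\max_t|a_t|/\|a\|\to0$.
\end{itemize}
Then the equal-tailed $(1-\alpha)$-credible interval for $c^T\theta$ has coverage tending to $1-\alpha$. Its length divided by $2z\{c^T(X^TT(f_0)^{-1}X)^{-1}c\}^{1/2}$ tends to one in probability. Condition (ii) holds for all contrasts if the largest diagonal entry of $I-R$ tends to zero.
\end{Corollary}

The last assertion shows that a Noether condition, whose relevance was conjectured in \cite{KMMT}, suffices for the Whittle posterior. Condition (ii) is also compatible with proportional dimension. For example, let $X$ have i.i.d.\ $N(0,1)$ entries and let $c$ be the first unit vector. Then $a$ is proportional to $P'x$, where $x$ is the first column and $P'$ is the matrix $P_{f_0}$ of the remaining columns. Hence $\max_t|a_t|/\|a\|=O_P(\sqrt{\log n/d})$.

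\section{Proofs}\label{sec:proofs}

We drop the contrast from the notation when it is fixed. The eigenvalues of $\Sigma(f)$ and $K_f$ lie in $[1/A,A]$ for all $f\in\cF$.

\subsection{A general Bernstein-von-Mises theorem}

The main tool is that concentration in the seminorm $N_n$ suffices. No rate and no restriction on the dimension is needed.

\begin{Theorem}\label{th:gen}
Let $e$ be any centred random vector with $\|\mathrm{Cov}(e)\|\le A$. Let $\Lambda_n$ be a random probability measure on $\cF$, and let $f_n\in\cF$. If $\E\,\Lambda_n\{g:N_n(g-f_n)>\varepsilon\}\to0$ for every $\varepsilon>0$, then
\[
\sup_{c\in\cC_n}\E\,\TV\Bigl(\int G_{g,c}\,\Lambda_n(dg),\,G_{f_n,c}\Bigr)\to0 .
\]
The same holds for joint laws as in Theorem~\ref{th:every}(a).
\end{Theorem}

We need two lemmas on the dependence of the oracle on $f$.

\begin{Lemma}\label{lem:gls}
Let $f,g\in\cF$ and $\delta=g-f$. Then $v_f\asymp\|a_f\|^2\asymp\|a_g\|^2$, and
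\begin{gather}
a_g=a_f-P_g\Sigma(\delta)a_f,\label{eq:ag}\\
\Bigl|\frac{v_g}{v_f}-1\Bigr|+\frac{\|a_g-a_f\|}{\|a_f\|}\asymp\nu(\delta;f,c),\label{eq:nu}\\
|\nu(u;g,c)-\nu(u;f,c)|\lesssim\|u\|_\infty\|\delta\|_\infty\quad\text{for all }u\in\cK.\label{eq:nulip}
\end{gather}
\end{Lemma}

\begin{proof}
The vector $a_g$ is characterized by $X^Ta_g=c$ and $Q^T\Sigma(g)a_g=0$. The right-hand side of \eqref{eq:ag} satisfies both equations, because $Q^T\Sigma(f)a_f=0$. This proves \eqref{eq:ag}, and by symmetry $\|a_g\|\asymp\|a_f\|$. Since $\|P_gx\|\asymp\|Rx\|$, we also get $\|a_g-a_f\|\asymp\|R\Sigma(\delta)a_f\|$. As $a_g-a_f\in\ker X^T$,
\[
v_g-v_f=a_f^T\Sigma(\delta)a_f-(a_g-a_f)^T\Sigma(g)(a_g-a_f).
\]
The last term is $\lesssim\|a_f\|\,\|a_g-a_f\|$, which gives both directions of \eqref{eq:nu}. Finally, the unit vectors $a_f/\|a_f\|$ and $a_g/\|a_g\|$ differ by $\lesssim\|\delta\|_\infty$, which gives \eqref{eq:nulip}.
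\end{proof}

The next lemma replaces a chaining argument and uses only second moments.

\begin{Lemma}\label{lem:lip}
Let $e$ be as in Theorem~\ref{th:gen}, and scale $c$ so that $\|a_f\|\asymp1$ on $\cF$. There is a random variable $\Xi$ with $\E\,\Xi\lesssim1$ such that
\[
|(a_g-a_{g'})^Te|\le\Xi\,\|g-g'\|_{(s)}\qquad\text{for all }g,g'\in\cF .
\]
\end{Lemma}

\begin{proof}
Write $\Sigma(\delta)=\sum_{j\ge0}\delta_jS_j$, where $S_0=I$ and $S_j=\Sigma(2\cos j\cdot)$, so that $\|S_j\|\le2$. Put $\zeta^2=\sum_{j\ge0}(1+j)^{-2s}$ and $\eta_0=1/(4A\zeta)$. Fix $f\in\cF$, and let $\delta=g-f$ satisfy $\|\delta\|_{(s)}\le\eta_0$. Then $\|P_f\Sigma(\delta)\|\le1/2$. Exchanging $f$ and $g$ in \eqref{eq:ag} gives $a_g=(I+P_f\Sigma(\delta))^{-1}a_f$. Therefore
\[
(a_g-a_f)^Te=\sum_{k\ge1}(-1)^k\sum_{j_1,\dots,j_k\ge0}\delta_{j_1}\cdots\delta_{j_k}\,\xi_{j_1\dots j_k},
\]
where $\xi_{j_1\dots j_k}=e^TP_fS_{j_1}\cdots P_fS_{j_k}a_f$ has second moment $\lesssim(2A)^{2k}$. Hence
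\[
V_k=\Bigl(\sum_{j_1,\dots,j_k}\xi_{j_1\dots j_k}^2\prod_{i=1}^k(1+j_i)^{-2s}\Bigr)^{1/2}
\quad\text{satisfies}\quad\E V_k\lesssim(2A\zeta)^k .
\]
By the Cauchy--Schwarz inequality, the $k$th term of the series is a $k$-linear form in $\delta$ with norm at most $V_k$ with respect to $\|\cdot\|_{(s)}$. On the ball of radius $\eta_0$ around $f$, the series is thus Lipschitz with constant $\sum_kk\eta_0^{k-1}V_k$. This constant has bounded expectation.

Now cover $\cF$ by finitely many balls of radius $\eta_0/2$ with centres in $\cF$, and let $\Xi$ be the sum of the corresponding constants. This proves the claim when $\|g-g'\|_{(s)}\le\eta_0/2$. The general case follows by subdividing the segment from $g$ to $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Write $f=f_n$, and scale $c$ as in Lemma~\ref{lem:lip}. We have $(a_g-a_f)^TZ=(a_g-a_f)^Te$, and $v_g\asymp v_f\asymp1$. The elementary bounds for two normal laws give
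\begin{equation}\label{eq:tv}
\TV(G_g,G_f)\asymp\min\bigl\{1,\ |v_g/v_f-1|+|(a_g-a_f)^Te|\bigr\}.
\end{equation}
Let $\mathcal S=\{g\in\cF:N_n(g-f)\le\varepsilon\}$. For $\eta>0$, choose an $\eta$-net of $\mathcal S$ in $\|\cdot\|_{(s)}$, contained in $\mathcal S$, with at most $M(\eta)$ points. The bound $M(\eta)$ depends only on $\cF$. By \eqref{eq:nu}, each $g\in\mathcal S$ satisfies $|v_g/v_f-1|\lesssim\varepsilon$ and $\E|(a_g-a_f)^Te|\lesssim\varepsilon$. Lemma~\ref{lem:lip} then yields
\[
\E\,\TV\Bigl(\int G_g\,\Lambda_n(dg),G_f\Bigr)\lesssim\E\,\Lambda_n(\mathcal S^c)+\varepsilon+M(\eta)\varepsilon+\eta ,
\]
uniformly in $c\in\cC_n$. Let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$.

For $q$ contrasts, choose a basis of their span for which the oracle covariance at $f$ is $I_q$. On $\mathcal S$ the oracle covariance is within $O(\varepsilon)$ of $I_q$ in operator norm, by \eqref{eq:nu}. The $q$ differences of the means are bounded as above.
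\end{proof}

\subsection{Proof of Theorem~\ref{th:every}}

The likelihood in \eqref{eq:post} is $L_n(f)=\exp(-d\,\ell_n(f)/2)$, where
\[
\ell_n(f)=d^{-1}\bigl\{\log\det K_f+e^TP_fe\bigr\}.
\]
We compare $\ell_n$ with
\[
\bar\ell_n(f)=d^{-1}\bigl\{\log\det K_f+\tr(K_f^{-1}K_{f_0})\bigr\}.
\]
The matrix $P_f$ has rank $d$ and norm at most $A$. By Lemma~\ref{lem:dep}(a),
\[
e^TP_fe=\tr(P_fT(f_0))+o_P(d).
\]
For $\Sigma=T$ this trace equals $\tr(K_f^{-1}K_{f_0})$. For $\Sigma=W$ it differs from it by $O(\sqrt d)$, by Lemma~\ref{lem:mat}(c). Thus $\ell_n(f)-\bar\ell_n(f)=o_P(1)$ for each $f$. This difference is Lipschitz in $\|\cdot\|_\infty$ with constant $\lesssim1+\|Y\|^2/d=O_P(1)$. By compactness,
\begin{equation}\label{eq:ulln}
\sup_{f\in\cF}|\ell_n(f)-\bar\ell_n(f)|=o_P(1).
\end{equation}
The eigenvalues $\mu_i$ of $K_f^{-1/2}K_{f_0}K_f^{-1/2}$ lie in $[A^{-2},A^2]$. Hence
\begin{equation}\label{eq:kl}
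\bar\ell_n(f)-\bar\ell_n(f_0)=\frac1d\sum_{i=1}^d(\mu_i-1-\log\mu_i)\asymp\frac{D_n(f-f_0)^2}{d}.
\end{equation}

(a) Fix $\varepsilon>0$. By (B) there is $\eta>0$ such that, for all large $n$, $N_n(f-f_0)>\varepsilon$ implies $D_n(f-f_0)^2\ge\eta d$. By \eqref{eq:triv}, \eqref{eq:ulln} and \eqref{eq:kl}, there are constants $C_1,C_2>0$ such that for any $\eta'>0$,
\[
\Pi\bigl(N_n(f-f_0)>\varepsilon\mid Y\bigr)\le
\frac{\exp\{-d\,(C_1\eta-C_2\eta'^2+o_P(1))\}}{\Pi(\|f-f_0\|_\infty\le\eta')}.
\]
The denominator is positive, so the bound tends to zero in probability for small $\eta'$. Theorem~\ref{th:gen} completes the proof.

(b) Suppose that (B) fails. By compactness, \eqref{eq:triv} and \eqref{eq:nulip}, there are a fixed $\delta=g_1-g_2$ with $g_1,g_2\in\cF$, a fixed $f\in\cF$, contrasts $c_n\in\cC_n$ and $\varepsilon>0$ such that, along a subsequence,
\[
D_n(\delta)=o(\sqrt d),\qquad\nu(\delta;f,c_n)\ge\varepsilon .
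\]
Let $b_1\neq b_2$ be constants in $\cF$. For small $t>0$ put
\[
f_0=(1-2t)f+tg_2+tb_2,\qquad g=f_0+t\delta,\qquad f_k=f_0+\frac tk(b_1-b_2),\quad k\ge1.
\]
All of these lie in $\cF$ by convexity, and $f_k\to f_0$. By \eqref{eq:nulip}, we may fix $t$ so that $\nu(g-f_0;f_0,c_n)\ge t\varepsilon/2$.

Let the errors be Gaussian with spectral density $f_0$. We have $D_n(f_k-f_0)^2=d\,t^2(b_1-b_2)^2/k^2$, whereas $D_n(g-f_0)^2=o(d)$. So \eqref{eq:ulln} and \eqref{eq:kl} give $L_n(f_k)/L_n(g)\to0$ in probability along the subsequence, for each $k$. Choose $n_1<n_2<\dots$ in the subsequence, and then numbers $U_j$, such that with probability at least $1-1/j$,
\[
\max_{k\le j}\frac{L_{n_j}(f_k)}{L_{n_j}(g)}\le\frac1j,\qquad\sup_{k}\frac{L_{n_j}(f_k)}{L_{n_j}(g)}\le U_j .
\]
Choose weights $w_k>0$ with $\sum_kw_k\le1/2$ and $\sum_{k>j}w_k\le1/(jU_j)$ for all $j$. Let $\Pi$ give mass $w_k$ to $f_k$ and the remaining mass to $g$. Its support contains $f_0$, and along $n_j$ the posterior mass of $g$ tends to one in probability.

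By \eqref{eq:nu} and \eqref{eq:tv}, $\E\,\TV(G_{g,c_n},G_{f_0,c_n})$ stays away from zero. Indeed, either the variance ratio stays away from one, or $(a_g-a_{f_0})^Te$ is Gaussian with variance bounded below. Hence $\Delta_n(\Pi;f_0)\not\to0$.\qed

\subsection{Proof of Theorem~\ref{th:some}}

In this subsection the errors are Gaussian and $\Sigma=T$. We start with the lower bound.

\begin{Lemma}\label{lem:two}
Let $f_n,g_n\in\cF$ and $c_n\in\cC_n$. Suppose that, along a subsequence, $D_n(g_n-f_n)=O(1)$ and $\nu(g_n-f_n;f_n,c_n)\ge\varepsilon>0$. Then no procedure satisfies $\Delta_n(H;f_n)+\Delta_n(H;g_n)\to0$.
\end{Lemma}

\begin{proof}
Draw $\theta\sim N(0,\tau_n^2I_r)$ independently of the errors. Let $\mathbb P_n$ and $\mathbb Q_n$ be the resulting laws of $Z$ under $f_n$ and $g_n$. The data are equivalent to $(\theta+\xi,Y)$, where $\xi=(X^TX)^{-1}X^Te$. For fixed $n$ and $\tau_n\to\infty$, the total variation distance between the law of this pair and the product of $N(0,\tau_n^2I_r)$ with the law of $Y$ tends to zero. Choose $\tau_n$ so that this distance is at most $1/n$ under both spectral densities.

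As in \eqref{eq:kl}, the Kullback--Leibler divergence between the two product laws is $\lesssim D_n(g_n-f_n)^2=O(1)$. Bounded divergence implies contiguity, by the inequality
\[
P(E)\le\frac{\mathrm{KL}(P\|P')+\log2}{\log(1/P'(E))}.
\]
So $\mathbb P_n$ is contiguous with respect to $\mathbb Q_n$ along the subsequence.

If both errors of $H$ tended to zero, then $H_{c_n}(Z)$ would approach both $G_{f_n,c_n}$ and $G_{g_n,c_n}$ in $\mathbb P_n$-probability. But the distance between these two laws depends only on $Y$. Its expectation stays away from zero by \eqref{eq:nu} and \eqref{eq:tv}, as at the end of the previous proof.
\end{proof}

The implication (iii)$\Rightarrow$(ii) is trivial.

\emph{(ii)$\Rightarrow$(i).} Suppose that (A) fails. Then, along a subsequence, there are $\delta^n=g_{1,n}-g_{2,n}\in\cK$, $f_n\in\cF$ and $c_n\in\cC_n$ with $D_n(\delta^n)=O(1)$ and $\nu(\delta^n;f_n,c_n)\ge\varepsilon$. For small fixed $t>0$, \eqref{eq:nulip} shows that the pair $(1-t)f_n+tg_{2,n}$ and $(1-t)f_n+tg_{1,n}$ satisfies the assumptions of Lemma~\ref{lem:two}. This contradicts (ii).

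\emph{(i)$\Rightarrow$(iii).} Step 2 below uses the convex duality of optimal recovery, as in Donoho \cite{Donoho}. Step 3 uses Wald's least favourable priors for a proper scoring rule, cf.\ \cite{GD}.

\emph{Step 1: reduction to finitely many functionals.} Fix $\varepsilon>0$, and let $u_1,\dots,u_M$ be an $\varepsilon$-net of $\cK$ in $\|\cdot\|_\infty$. By the Hahn--Banach theorem there are linear functionals $J_i$, depending on $n$, with $|J_i|\le N_n$ and $J_i(u_i)=N_n(u_i)$. By \eqref{eq:triv},
\begin{equation}\label{eq:net}
N_n(\delta)\le\max_{i\le M}J_i(\delta)+4\varepsilon\qquad\text{for all }\delta\in\cK .
\end{equation}
Put $J=(J_1,\dots,J_M)$. The number $M$ does not depend on $n$.

\emph{Step 2: estimation of $J(f)$.} Since $N_n$ is bounded on $\cK$, condition (A) implies
\[
\eta_n:=\sup_{\delta\in\cK}\frac{N_n(\delta)}{1+D_n(\delta)}\to0 .
\]
With $B$ ranging over symmetric $d\times d$ matrices, we obtain
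\[
\max_{\delta\in\cK}\ \min_{\|B\|_F\le\eta_n}\bigl\{J_i(\delta)-\tr(BQ^TT(\delta)Q)\bigr\}=\max_{\delta\in\cK}\{J_i(\delta)-\eta_nD_n(\delta)\}\le\eta_n .
\]
The function in braces is continuous and affine in each argument, and both sets are convex and compact. So the minimax theorem applies. As $\cK=-\cK$, it yields a matrix $B_i$ with $\|B_i\|_F\le\eta_n$ and
\[
|J_i(\delta)-\tr(B_iQ^TT(\delta)Q)|\le\eta_n\qquad\text{for all }\delta\in\cK .
\]
Fix $f_*\in\cF$, and put $\hat J_i=J_i(f_*)+Y^TB_iY-\tr(B_iK_{f_*})$. Under any $f\in\cF$, this estimator of $J_i(f)$ has bias at most $\eta_n$ and variance at most $2A^2\eta_n^2$. Hence $\sup_f\E_f\|\hat J-J(f)\|^2\to0$.

\emph{Step 3: the prior.} Let $\phi$ map $\mathbb R^M$ into a Hilbert space so that $\langle\phi(x),\phi(y)\rangle=\exp(-\|x-y\|^2)$. For rules $u(Y)$ with values in the unit ball, consider the risk
\[
\rho(f,u)=\E_f\|u(Y)-\phi(J(f))\|^2 ,
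\]
which is continuous in $f$. The Bayes rule for a prior $\Pi$ is $u_\Pi=\int\phi(J(g))\,\Pi(dg\mid Y)$. The Bayes risk $b(\Pi)$ is an infimum of weakly continuous functions of $\Pi$. It therefore attains its maximum at some prior $\Pi_n$.

For $f\in\cF$ and $0<t<1$, let $\Pi^t$ be the mixture of $\Pi_n$ and the point mass at $f$, with weights $1-t$ and $t$. Then
\[
b(\Pi_n)\ge b(\Pi^t)\ge(1-t)\,b(\Pi_n)+t\,\rho(f,u_{\Pi^t}).
\]
Thus $\rho(f,u_{\Pi^t})\le b(\Pi_n)$. As $t\downarrow0$ we have $u_{\Pi^t}\to u_{\Pi_n}$ pointwise, because all likelihoods are positive. Together with Step 2 this gives
\[
\sup_f\rho(f,u_{\Pi_n})\le b(\Pi_n)\le\sup_f\rho(f,\phi(\hat J))\to0 .
\]
Moreover,
\[
\E_f\int\bigl(1-e^{-\|J(g-f)\|^2}\bigr)\,\Pi_n(dg\mid Y)=\E_f\bigl\langle\phi(J(f))-u_{\Pi_n},\phi(J(f))\bigr\rangle\le\rho(f,u_{\Pi_n})^{1/2}.
\]
By \eqref{eq:net} it follows that $\sup_f\E_f\,\Pi_n(N_n(g-f)>5\varepsilon\mid Y)\to0$. A diagonal argument lets $\varepsilon$ tend to zero slowly with $n$. Theorem~\ref{th:gen}, applied to arbitrary sequences $f_n\in\cF$, now gives (iii).\qed

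\subsection{Proof of Theorem~\ref{th:dim}}

Here $D_n$ is computed with $\Sigma=T$.

\begin{Lemma}\label{lem:crit}
Let $\cC_n$ consist of all contrasts.
\begin{itemize}
\item[(a)] If $d\to\infty$ and $\liminf D_n(\delta)/\sqrt d>0$ for each $\delta\in\cK\setminus\{0\}$, then (B) holds for both likelihoods.
\item[(b)] If $f\ne g$ and $D_n(g-f)=O(1)$ along a subsequence, then oracle inference fails at $f,g$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{lem:mat}(c), the two versions of $D_n$ differ by $O(1)$ on $\cK$. Let $D_n(\delta^n)=o(\sqrt d)$. By \eqref{eq:triv}, every limit point of $(\delta^n)$ in $\cK$ is zero. Hence $N_n(\delta^n)\le2\|\delta^n\|_\infty\to0$.

(b) Put $\delta=g-f$, $\nu^*=\sup_c\nu(\delta;f,c)$ and $\Gamma=I-P_fT(f)$. Then $\|\Gamma\|\lesssim1$ and $I-\Gamma=R(I-\Gamma)$. Also $\Gamma x=a_{f,c}$ with $c=X^Tx$, read as zero if $c=0$. Therefore
\[
\|\Gamma^TT(\delta)\Gamma\|+\|(I-\Gamma)^TT(\delta)\Gamma\|\lesssim\nu^*,\qquad\|(I-\Gamma)^TT(\delta)(I-\Gamma)\|_F\lesssim D_n(\delta).
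\]
Adding the four blocks gives $\|T(\delta)\|_F\lesssim\sqrt n\,\nu^*+D_n(\delta)$. Since $\|T(\delta)\|_F^2/n\to\|\delta\|_2^2>0$, the quantity $\nu^*$ stays away from zero along the subsequence. Now apply Lemma~\ref{lem:two}.
\end{proof}

We also use Szeg\H o's theorem \cite[Section~5.2]{GS}: for bounded measurable real $u$, the empirical distribution of the eigenvalues of $T(u)$ converges weakly to the law of $u$ under $m$.

\subsubsection{Arbitrary designs}

Let $\delta\in\cK$ satisfy $\kappa^*(\delta)>\kappa$. After a change of sign, there is $\eta>0$ with $m(\delta>\eta)>\kappa$. By Szeg\H o's theorem, at least $n\,m(\delta>\eta)-o(n)$ eigenvalues of $T(\delta)$ exceed $\eta$. By Cauchy interlacing, the compression $Q^TT(\delta)Q$ loses at most $r$ of them. Thus $\liminf D_n(\delta)^2/n>0$, and Lemma~\ref{lem:crit}(a) gives the first half of (a).

For the second half, let $\delta=g-f\neq0$ satisfy $\kappa^*(\delta)\le\kappa$. Let $u=\max(\delta,0)$ and $E=\{\delta>0\}$. The identity
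\[
\sum_{j\in\mathbb Z}|j|u_j^2=\iint\frac{|u(\lambda)-u(\mu)|^2}{|e^{i\lambda}-e^{i\mu}|^2}\,dm\,dm
\]
shows that $\sum_j|j|u_j^2\le\sum_j|j|\delta_j^2<\infty$. As $u1_E=u$, Lemma~\ref{lem:mat}(b) gives
\[
\|T(u)(I-T(1_E))\|_F=O(1).
\]
Let $O$ be the spectral projection of $T(1_E)$ onto its eigenvalues below $1/2$. On the range of $O$, the matrix $I-T(1_E)$ has an inverse of norm at most $2$. Hence $\|T(u)O\|_F=O(1)$. So $T(u)$ is within bounded Frobenius distance of the positive semidefinite matrix
\[
B_+=(I-O)T(u)(I-O).
\]
By Szeg\H o's theorem, its rank is at most $n\,m(\delta>0)+o(n)$. The negative part of $\delta$ gives in the same way a matrix $B_-$ of rank at most $n\,m(\delta<0)+o(n)$.

Let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $B_+-B_-$. Then $n_\pm\le\operatorname{rank}B_\pm$, so $\max(n_+,n_-)\le\kappa n+o(n)$. A symmetric bilinear form with this inertia vanishes identically on a subspace of codimension $\max(n_+,n_-)$. To construct it, rescale the eigenvectors so that the form takes the values $\pm1$ on them. Then take the span of the kernel and of the sums of $\min(n_+,n_-)$ disjoint pairs of opposite sign.

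Choose $X$ so that $\ker X^T$ lies in this subspace and $r=\max(n_+,n_-,\lceil\kappa n\rceil)$. Then $r/n\to\kappa$ and $R(B_+-B_-)R=0$. Thus $D_n(\delta)=O(1)$, and Lemma~\ref{lem:crit}(b) applies.

\subsubsection{Spectral leverage}

Since $I-R=\sum_ix_ix_i^T$, Lemma~\ref{lem:mat}(a) gives
\begin{align*}
D_n(\delta)^2&=\|T(\delta)\|_F^2-2\sum_{i=1}^r\|T(\delta)x_i\|^2+\|(I-R)T(\delta)(I-R)\|_F^2\\
&\ge n\int\delta^2(1-2h_n)\,dm-o(n).
\end{align*}
The first assertion of (b) follows from Lemma~\ref{lem:crit}(a). For the second, let $X$ consist of the dummies for all odd times. Then $h_n\equiv\lceil n/2\rceil/n$ and $RT(\cos)R=0$, so Lemma~\ref{lem:crit}(b) applies.

\subsubsection{Gaussian random designs}

The space $\ker X^T$ is uniformly distributed. We may therefore realize it as the column space of an $n\times d$ matrix $V$ with i.i.d.\ $N(0,1)$ entries and columns $V_1,\dots,V_d$. The singular values of $V$ lie in $[\sqrt n-\sqrt d-t,\sqrt n+\sqrt d+t]$ with probability at least $1-2e^{-t^2/2}$, see \cite[Theorem~II.13]{DS}. Moreover,
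\begin{equation}\label{eq:sv}
\sigma_{\min}(V)^2D_n(\delta)\le\|V^TT(\delta)V\|_F\le\sigma_{\max}(V)^2D_n(\delta).
\end{equation}

Let $d\to\infty$, and define a random seminorm $U_n$ by
\[
U_n(\delta)^2=\frac1{d(d-1)n}\sum_{i\ne k}\bigl(V_i^TT(\delta)V_k\bigr)^2 .
\]
This is a U-statistic with mean $\|T(\delta)\|_F^2/n\to\|\delta\|_2^2$. Its kernel has second moment at most $9\|\delta\|_\infty^4$, so its variance is $O(1/d)$. Expanding $\delta$ in its Fourier series gives
\[
U_n(\delta)\le2\|\delta\|_{(s)}\Bigl(\sum_{j\ge0}(1+j)^{-2s}U_n(\cos j\cdot)^2\Bigr)^{1/2}=\|\delta\|_{(s)}\,O_P(1),
\]
simultaneously for all $\delta$. By compactness, $\sup_{\delta\in\cK}|U_n(\delta)-\|\delta\|_2|\to0$ in probability. By \eqref{eq:sv} there are thus numbers $\varepsilon_n\to0$ such that, with probability tending to one,
\[
D_n(\delta)\ge\frac{d}{6\sqrt n}\bigl(\|\delta\|_2-\varepsilon_n\bigr)\qquad\text{for all }\delta\in\cK .
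\]
If $\liminf d/n>0$, this gives (B) by Lemma~\ref{lem:crit}(a). If $d/\sqrt n\to\infty$, then $D_n(\delta^n)=O(1)$ forces $\|\delta^n\|_2\to0$. Hence $\|\delta^n\|_\infty\to0$, and (A) holds.

Finally, let $d=O(\sqrt n)$, and let $\delta=g-f$ have integral zero. Then $\tr T(\delta)=0$, so
\[
\E\|V^TT(\delta)V\|_F^2=(d^2+d)\|T(\delta)\|_F^2=O(n^2).
\]
By \eqref{eq:sv}, $D_n(\delta)=O_P(1)$. Suppose some procedure had $\Delta_n(H;f)+\Delta_n(H;g)\to0$ in probability. We could then select deterministic designs along which this sum tends to zero and $D_n(\delta)$ is bounded. This contradicts Lemma~\ref{lem:crit}(b).\qed

\subsection{Proof of Corollary~\ref{cor:cov}}

By Theorem~\ref{th:every}(a), the endpoints of the credible interval are
\[
a^TZ\pm z\sqrt{v_{f_0}}+o_P(\sqrt{v_{f_0}}),\qquad\text{where }a^TZ=c^T\theta+a^Te .
\]
This settles case (i). In case (ii), $a^Te/(a^TT(f_0)a)^{1/2}$ is asymptotically standard normal by Lemma~\ref{lem:dep}(b), which settles $\Sigma=T$.

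Let $\Sigma=W$. For a trigonometric polynomial $p$, the matrix $T(p)-W(p)$ has a bounded number of nonzero entries. Approximating $f_0$ uniformly by such polynomials, we see that (ii) implies
\[
\|(T(f_0)-W(f_0))a\|=o(\|a\|).
\]
Hence $a^TT(f_0)a/v_{f_0}\to1$. As in \eqref{eq:ag}, the weights for the exact likelihood are
\[
a-Q(Q^TT(f_0)Q)^{-1}Q^T(T(f_0)-W(f_0))a=a+o(\|a\|).
\]
So the two oracle variances are asymptotically equal.

For the last assertion, the Whittle weights are $a=W(1/f_0)x$, with $x$ in the column space of $X$ and $\|x\|\asymp\|a\|$. We have $|x_t|^2\le(I-R)_{tt}\|x\|^2=o(\|a\|^2)$ uniformly in $t$. Approximating $1/f_0$ uniformly by trigonometric polynomials gives (ii) for the Whittle weights. By the preceding display it then holds for the exact weights as well.\qed

\section{Discussion}\label{sec:disc}

With a flat prior on the coefficients, the posterior learns the spectrum from the likelihood of the residuals. This accounts automatically for what the regression has removed. Under condition (B) the choice of the spectral prior is asymptotically irrelevant. Under (A) alone it matters, but a suitable prior exists. If (A) fails, no method matches the oracle uniformly.

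The results concern finitely many contrasts at a time. For proportional dimension this cannot be replaced by the whole vector $\theta$. Even for white noise with unknown variance and the usual invariant prior, its posterior is a multivariate $t_d$ law, which merges with a normal law only if $r=o(d)$. As in \cite{KMMT}, the spectral class is compact and bounded away from zero, so long memory is excluded. We have given no rates of convergence, and the priors of Theorem~\ref{th:some} are not explicit. It would be useful to identify simple priors that succeed for random designs in the range $\sqrt n\ll n-r\ll n$.

\appendix
\section{Technical lemmas}\label{sec:tech}

\begin{Lemma}\label{lem:mat}
For bounded even functions $u,v$, for $x\in\mathbb R^n$, and for $\delta$ with $\|\delta\|_{(s)}<\infty$,
\begin{itemize}
\item[(a)] $\|T(u)x\|^2\le\int u^2|\hat x|^2dm$;
\item[(b)] $\|T(uv)-T(u)T(v)\|_F^2\le\|v\|_\infty^2\sum_{j\in\mathbb Z}|j|u_j^2$;
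\item[(c)] $\|T(\delta)-W(\delta)\|_F\lesssim\|\delta\|_{(s)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The map $\iota:x\mapsto\hat x$ is an isometry from $\mathbb C^n$ into $L^2(m)$, and $T(u)=\iota^*u\,\iota$. This gives (a). Next,
\[
T(uv)-T(u)T(v)=\iota^*u\,(1-\iota\iota^*)\,v\,\iota .
\]
The squared Hilbert--Schmidt norm of $\iota^*u(1-\iota\iota^*)$ is $\sum_j\min(|j|,n)u_j^2$. This gives (b).

For (c), the entries of $W(\delta)-T(\delta)$ at lags $\pm j$, $0\le j<n$, equal $\delta_{n-j}+\varrho_j$, where $\varrho_j=\sum_{k\ne0,-1}\delta_{j+kn}$. There are at most $2(n-j)$ such entries. The terms $\delta_{n-j}$ contribute at most $2\sum_{i\ge1}i\delta_i^2$ to the squared norm. By the Cauchy--Schwarz inequality,
\[
\varrho_j^2\lesssim n^{-2s}\sum_{k}|j+kn|^{2s}\delta_{j+kn}^2 .
\]
So the terms $\varrho_j$ contribute $\lesssim n^{1-2s}\|\delta\|_{(s)}^2$.
\end{proof}

The next lemma uses the martingale decomposition of \cite{Hannan73}.

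\begin{Lemma}\label{lem:dep}
Let Assumption~\ref{ass:err} hold.
\begin{itemize}
\item[(a)] If $B_n$ is symmetric with $\|B_n\|=O(1)$ and rank at most $d\to\infty$, then $\E|e^TB_ne-\tr(B_nT(f_0))|=o(d)$.
\item[(b)] If $\max_t|a_t|/\|a\|\to0$, then $a^Te/(a^TT(f_0)a)^{1/2}$ converges in law to $N(0,1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix $\eta\in(0,1)$. We have $e_t=\sum_{k\ge0}\mathcal P_{t-k}e_t$ in $L^2$. Choose $k_0$ with $\sum_{k>k_0}\|\mathcal P_0e_k\|_{L^2}\le\eta/2$. For $k\le k_0$, approximate $\mathcal P_0e_k$ in $L^2$, within $\eta/(2k_0+2)$, by a bounded function $\psi_k$ of finitely many of $\epsilon_0,\epsilon_{-1},\dots$. Replacing $\psi_k$ by $\mathcal P_0\psi_k$ preserves these properties. Let $\tilde e_t$ be the sum over $k\le k_0$ of $\psi_k$ shifted to time $t-k$.

The sequence $\tilde e$ is stationary, centred, bounded and $l$-dependent for some $l$. For each $k$, the $k$th terms of $e_t-\tilde e_t$ are martingale differences in $t$. Hence
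\begin{equation}\label{eq:mdep}
\|b^T(e-\tilde e)\|_{L^2}\le\eta\|b\|\qquad\text{for all }b\in\mathbb R^n .
\end{equation}

(a) Applying \eqref{eq:mdep} to the eigenvectors of $B_n$ gives
\[
\E|e^TB_ne-\tilde e^TB_n\tilde e|\lesssim\eta\,d\,\|B_n\| .
\]
The covariance matrix of $\tilde e$ has bounded norm. Its fourth cumulants are bounded, and they vanish unless all four indices are within distance $3l$ of each other. Thus $\Var(\tilde e^TB_n\tilde e)\le C_\eta\|B_n\|_F^2=O(d)$. Let $d\to\infty$, and then $\eta\to0$.

(b) For a sum of centred $l$-dependent variables $\xi_t$ with total variance one, the Kolmogorov distance to $N(0,1)$ is at most $C_l\sum_t\E|\xi_t|^3$, see \cite{CS}. For small $\eta$ we have $\Var(a^T\tilde e)\asymp\|a\|^2$. So the standardized sum $a^T\tilde e$ is asymptotically normal. The claim follows from \eqref{eq:mdep} on letting $\eta\to0$.
\end{proof}

\end{document}
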